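\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}
\def\D{{\mathcal D}}\def\E{{\mathcal E}}
\def\pd{\partial}\def\ep{\epsilon}\def\al{\alpha}\def\be{\beta}
\def\Ga{\Gamma}\def\De{\Delta}\def\Om{\Omega}\def\vp{\varphi}
\def\si{{\rm si}}\def\ef{{\rm ef}}
\begin{document}
\title{A short proof that Kuranishi homology\\ is singular homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Kuranishi homology\/} $KH_*(Y;R)$ and {\it effective Kuranishi
homology\/} $KH_*^\ef(Y;R)$ of an orbifold $Y$ were defined by Joyce.
Their chains are compact Kuranishi spaces with generalized corners and
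gauge-fixing data. We give a short, self-contained comparison with
singular homology, in which no smooth data is extended from a boundary
and nothing is triangulated.

For $KH_*$, over any $\Q$-algebra, we obtain the isomorphism with
Joyce's definitions as they stand. For $KH_*^\ef$, over any commutative
ring, our proof of surjectivity uses a slightly wider class of
generalized corners.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof that Kuranishi homology
is ordinary homology. Joyce \cite{Joy1} attaches to an orbifold $Y$ two
complexes spanned by compact oriented Kuranishi spaces mapping to $Y$:
one for coefficients in a $\Q$-algebra, and an `effective' one for
coefficients in any commutative ring. His main results \cite[Th.s 4.8,
4.9, Cor.~4.10]{Joy1} say that both compute singular homology. Their
proofs occupy Appendices A--C of \cite{Joy1}, about a hundred pages, and
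we know of no others.

The theorem is hard because these complexes have so few relations. One
may not subdivide a chain, or discard a degenerate one. Each
simplification of a cycle must be realized by a homology, and must agree
on any two faces that cancel. Later geometric theories, namely Joyce's
M-homology \cite{Joy2} and those of Lipyanskiy \cite{Lip}, Friedman,
Medina-Mardones and Sinha \cite{FMS}, and Yu \cite{Yu1,Yu2}, all impose
relations of these kinds, so their comparison theorems do not give this
one.

Two devices shorten the argument. Firstly, {\it we never extend a choice
from the boundary of a chain to its interior}. We make unrelated choices
on the faces, and interpolate linearly between them over simplices. This
one construction, Proposition \ref{collar}, replaces the inductions on
codimension, the piecewise smooth extensions and the symmetry breaking
in \cite{Joy1}. Secondly, {\it we do not triangulate}. We cut an orbifold
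into small, almost linear pieces, and contract each piece by the explicit
cone \eqref{cone}. The paths of the cone points are the singular
simplices we want. This removes corners and orbifold points together.

There is one qualification. Joyce's generalized corners are defined by
inequalities, {\it every\/} subset of which must vanish cleanly. We call
these {\it narrow}. We call the corners {\it wide\/} if cleanness is asked
only of the subsets that define faces. Both classes have the features
described in \cite[Rem.~2.3(d)--(f)]{Joy1}. For $KH_*$ we prove the
theorem for both classes. For $KH_*^\ef$ we prove it for wide corners.
For narrow corners we prove injectivity, but surjectivity only onto
classes of cycles with trivial stabilizers. In this one respect we fall
short of the letter of \cite[Th.s 4.8, 4.9]{Joy1}; see Remark
\ref{narrow}.

Several ingredients are borrowed. The plan of cutting, removing
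stabilizers and perturbing is Joyce's, as are the tent-shaped homologies,
the pruning in Lemma \ref{prune} and the argument for Lemma
\ref{average}(b). We prove what we need of these, and take only
definitions from \cite{Joy1}. Perturbation in a good coordinate system is
due to Fukaya and Ono \cite{FO}, and \S\ref{shrinking} is a variant of the
shrinking of Fukaya, Oh, Ohta and Ono \cite{FOOO1}. Proposition
\ref{collar} is a chain-level relative of their outer collars \cite{FOOO2}
and of Segal's construction \cite{Seg}. Cutting in uniform general
position goes back to Whitney \cite{Whi}. The Lov\'asz Local Lemma is
used for similar purposes by Boissonnat, Dyer and Ghosh \cite{BDG}, and,
with a compactness argument, by Fr\c aczyk and Lowe \cite{FL}. Our cones
are curved versions of those in the classical homotopy for barycentric
subdivision.

Section \ref{chains} recalls the definitions and states the theorem,
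\S\ref{tools} develops tools for modifying chains, and \S\ref{proof}
contains the proof.

\section{Kuranishi chains}\label{chains}

\subsection{Manifolds with generalized corners}

\begin{dfn}
Let $b_a$ be finitely many smooth functions, the {\it walls}, on an open
set in $\R^n$. Suppose that $U=\{b_a\ge0\text{ for all }a\}$ has dense
interior. Write $S_I=\{b_a=0\text{ for }a\in I\}$ and
$I(u)=\{a:b_a(u)=0\}$. Call $I\subseteq I(u)$ {\it clean\/} at $u\in U$ if
$S_I$ is a submanifold near $u$ whose conormal space at $u$ is spanned by
the $db_a$, $a\in I$. The {\it tangent cone\/} is
$C_u=\{w:db_a(w)\ge0\text{ for }a\in I(u)\}$. Each face $F$ of $C_u$ has a
{\it face set\/} $I_F=\{a\in I(u):db_a\vert_F=0\}$.

We say that $U$ has {\it wide g-corners\/} if at each $u\in U$ all face
sets are clean, and {\it narrow g-corners\/} if all subsets of $I(u)$ are
clean. Locally, the latter is \cite[Def.~2.1]{Joy1}. Fix one of the two
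classes. All manifolds and orbifolds below are modelled on it.
\end{dfn}

We discard walls that vanish identically. The next lemma is a curved form
of Hoffman's inequality \cite{Hof}.

\begin{lem}\label{hoffman}
Let $I\subseteq I(u)$, and let $F$ be the face of $C_u$ on which $db_a=0$
for $a\in I$. Then there is a constant $c$ such that
${\rm dist}(y,U\cap S_{I_F})\le c\sum_{a\in I}b_a(y)$ for all $y\in U$
near $u$.
\end{lem}

\begin{proof}
Put $S=S_{I_F}$, so that $T_uS$ is the span of $F$, and let $\xi$ be in the
relative interior of $F$. Suppose the estimate fails with $S$ in place of
$U\cap S$. Then the directions from $S$ to $y$ have a limit $w\ne0$ normal
to $T_uS$, with $db_a(w)\ge0$ for $a\in I_F$ and $db_a(w)=0$ for $a\in I$.
So $w+\lambda\xi\in F$ for large $\lambda$, a contradiction. The nearest
point of $S$ to $y$ violates the other inequalities by
$O({\rm dist}(y,S))$. A move of this size in $S$, in the direction $\xi$,
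repairs them.
\end{proof}

Taking $I=\emptyset$ shows that $C_u$ has an interior. Taking $I=I(y)$
shows that $I(y)$ is a face set at $u$ for $y\in U$ near $u$. So the strata
near $u$ correspond to the faces of $C_u$, and face sets at nearby points
are face sets at $u$. Near $u$, the set $U\cap S_{I_F}$ is either all of
$S_{I_F}$ or the region above a Lipschitz graph, with $\xi$ as the vertical
direction.

The {\it boundary\/} $\pd V$ of an orbifold $V$ is locally the disjoint union
of its facets. Exchanging the two facets at a codimension two face gives
an orientation-reversing {\it involution\/} of $\pd^2V$. Both classes of
corners are preserved by products, and by imposing equations or
inequalities whose differentials, where the functions vanish, are
independent along each stratum.

\subsection{Coordinate systems and gauge-fixing data}

Fix an orbifold $Y$. We recall \cite[\S3.1, \S3.9]{Joy1}, with shorter
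names, indexing charts by rank and allowing them to be empty.

\begin{dfn}\label{system}
A {\it system\/} is a compact oriented Kuranishi space $X$ with a strongly
smooth map $f:X\to Y$ and finitely many compatible {\it charts\/}
$(V^i,E^i,s^i)$, $i\ge0$. Here $V^i$ is an orbifold with a smooth map to $Y$
representing $f$, and $s^i$ is a section of an orbibundle $E^i\to V^i$ of
rank $i$. The zero sets are identified with open sets $X^i$ covering $X$.

For $j<i$ there is an open set $V^{ij}\subseteq V^j$ with zero set
$X^i\cap X^j$, and a {\it coordinate change\/} $\phi^{ij}:V^{ij}\to V^i$. This
is an embedding, bijective on stabilizers, transverse to the strata and
pulling back boundary to boundary. It is covered by an embedding of
bundles, and respects the sections, the points of $X$ and the maps to $Y$.
For $k<j<i$ we require:
\begin{itemize}
\item[(a)] At each zero, $ds^i$ maps the normal space of $\phi^{ij}$
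isomorphically to $E^i/E^j$.
\item[(b)] On $D=V^{ik}\cap(\phi^{jk})^{-1}(V^{ij})$ we have
$\phi^{ij}\phi^{jk}=\phi^{ik}$, and
$\phi^{ij}(V^{ij})\cap\phi^{ik}(V^{ik})=\phi^{ik}(D)$.
\item[(c)] There is a continuous partition of unity $\eta=(\eta_j)$ on the
charts, compatible with coordinate changes, such that $\eta_j>0$ on $V^j$,
and $\eta_j=0$ on $X^i\setminus X^j$, on
$\overline{\phi^{ij}(V^{ij})}\setminus\phi^{ij}(V^{ij})$ and on
$V^{ik}\setminus V^{jk}$.
\item[(d)] The number of facets through a point of $V^i$ is bounded, and
$V^i$ has relatively compact image in $Y$.
\end{itemize}
A connected component of some $\pd^lV^j$ is {\it unnecessary\/} if it meets
no $V^{ij}$ and all its zeros lie in other charts. A system with no
unnecessary components is {\it excellent}. It is {\it connected\/} if it is
not a disjoint union of two nonempty systems. By compactness, an excellent
system has finitely many connected components.
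\end{dfn}

The Kuranishi structure of $X$ consists of germs of charts at the points of
$X$, with coordinate changes among themselves and into the $V^i$. We need
only know that the charts {\it induce\/} such a structure, by taking at each
point the germ of the lowest chart containing it. Condition (d) will be
evident throughout. Passing to open sets $U^i\subseteq V^i$, with overlaps
$U^j\cap(\phi^{ij})^{-1}(U^i)$, preserves (a) and (b).

\begin{dfn}
A {\it cell\/} is an excellent system with gauge-fixing data. This assigns a
{\it label\/} $G(e)$ to each point $e$ of each $E^i$, with no continuity
required. There are two cases.

In the {\it rational case}, $R$ is a $\Q$-algebra. Labels are unordered
tuples of real numbers of bounded length, and the fibres of $G$ have
bounded size.

In the {\it effective case}, $R$ is a commutative ring. Each $V^i$ is
effective, and its stabilizers act trivially on the fibres of $E^i$. Labels
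are ordered tuples. For each connected component of each $\pd^lX$, the
labels map the disjoint union of the interiors of its bundles injectively
into a single $\R^n$.

Isomorphisms of cells preserve all the structure, including labels. As in
\cite[\S3.1]{Joy1}, they are not required to preserve $\eta$. A connected
effective cell has no nontrivial automorphism.
\end{dfn}

\subsection{(Effective) Kuranishi homology}

The complexes $KC_*(Y;R)$ and $KC_*^\ef(Y;R)$ of \cite[\S4.2]{Joy1} are
spanned over $R$ by isomorphism classes of rational and effective cells,
graded by virtual dimension, with differential $X\mapsto\pd X$. Reversing
the orientation changes the sign, and disjoint union is addition. In the
rational case one also sets $[X]=|\Ga|\,[X/\Ga]$ when a finite group $\Ga$
acts on $X$ by orientation-preserving automorphisms, not necessarily
effectively. We write $K$ for either complex.

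For $t$ in the simplex $\De_p$, let $\bar t$ be its list of nonzero
barycentric coordinates. The {\it standard label\/} of $t$ is the list of
partial sums of $\bar t$. This makes each smooth singular simplex a cell,
and defines a chain map $\Pi:C_*^\si(Y;R)\to K$. As in \cite[\S4.1]{Joy1},
we identify smooth singular homology with singular homology.

\begin{thm}\label{main}
Let $Y$ be an orbifold and $k\in\Z$.

\noindent{\bf(a)} If $R$ is a $\Q$-algebra then
$\Pi:H_k^\si(Y;R)\to KH_k(Y;R)$ is an isomorphism, for narrow and for wide
g-corners.

\noindent{\bf(b)} If $R$ is a commutative ring then
$\Pi:H_k^\si(Y;R)\to KH_k^\ef(Y;R)$ is an isomorphism for wide g-corners.
For narrow g-corners it is injective, and its image contains the class of
every cycle whose charts are manifolds.
\end{thm}

For wide g-corners and a $\Q$-algebra $R$ it follows that the natural map
$KH_*^\ef(Y;R)\to KH_*(Y;R)$ is an isomorphism. The statements about
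cohomology in \cite[\S4.4--\S4.6]{Joy1} are deduced there from those about
homology by Poincar\'e duality, and we do not repeat that deduction.

\section{Modifying finite collections of chains}\label{tools}

\subsection{Pruning and labelling}

Call a system {\it tame at\/} $w\in V^j$ if $w\in V^{ij}$ whenever
$w=\phi^{jk}(v)$ with $v\in V^{ik}$ and $k<j<i$. To {\it prune\/} a system,
work downwards in $j$. Delete from $V^j$ the closure of a connected stratum
whenever this closure does not overlap what remains of the higher charts,
and has all its zeros in lower charts.

\begin{lem}\label{prune}
If a system is tame at the deleted points, then its pruning is an excellent
system. Pruning commutes with boundaries and finite quotients, and does not
change excellent systems.
\end{lem}

\begin{proof}
The strata are locally finite, so we delete closed sets. No point of $X$ is
deleted from its lowest chart. No point of $V^j$ that maps into what remains
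of $V^i$ is deleted. This preserves the first two vanishing conditions in
Definition \ref{system}(c), and by tameness the third.

A component of $\pd^lV^j$ maps onto the closure of a stratum, and either
disappears or stays connected. If it stays, it contains a point overlapping
a higher chart or a zero in no lower chart. That point is not deleted, so
the component is not unnecessary. In an excellent system the first deletion
would be of an unnecessary component, so there are none. Finally, whether a
point is deleted depends only on the closure of its stratum. Boundary maps
and quotient maps take such closures onto such closures, and respect
overlaps.
\end{proof}

{\it A labelled system will always stand for its pruning in $K$.} Boundary
formulae between systems then hold in $K$.

Fix an injection $\langle\cdots\rangle$ from the set of finite lists of labels
and real numbers into $\R$. When a system is built inside $[0,\infty)\times X$,
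we label $(u,e)$ by $G(e)$ if $u=0$, and by $\langle G(e),u\rangle$ otherwise.
On $X\times\De_p$ we label $(e,t)$ by $G(e)$ if $t$ is a vertex, and by
$\langle G(e),\bar t\,\rangle$ otherwise. These labels commute with boundaries
and quotients. They satisfy the effective condition provided that, for each
component of each iterated boundary, the interior maps injectively to the
corresponding face of the product.

\subsection{Diagrams and moves}

\begin{dfn}
An {\it arrow\/} $\pi:X\to X'$ of connected cells is a quotient by a finite
group $\Ga$ followed by an isomorphism. Its degree is $\pm|\Ga|$, according
to its effect on orientations. In the effective case $\Ga=\{1\}$.

A {\it diagram\/} $\D$ is a finite set of connected cells and arrows. It must
contain the components of $\pd X$ for each of its cells $X$, the restrictions
of its arrows to these, and the restrictions of the involution of $\pd^2X$ to
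components. Let $Z(\D)$ be the complex generated by its cells, with relations
$X=\deg\pi\cdot X'$. It maps to $K$, and any finite set of chains and
equations in $K$ comes from some $Z(\D)$. Each class of cells joined by
arrows contributes a summand $R$ or $0$ to $Z(\D)$. Data on the cells is
{\it coherent\/} if it is preserved by the arrows and by restriction to
boundaries.

The {\it support\/} of a cell is the image of its charts in $Y$. The cell
$\pm\{0\}/\Ga$ is a {\it point}, of {\it mass\/} $\pm1/|\Ga|$. A {\it move\/} is a
chain map $Z(\D)\to Z(\D')$ which commutes up to chain homotopy with the maps
to $K$, does not increase supports, and takes each point to a combination of
points of the same total mass. We define moves $Z(\D)\to C_*^\si(Y;R)$ in the
same way.
\end{dfn}

Moves compose. Their homotopies will mostly come from constructions
$X\mapsto W(X)$ that commute with arrows and satisfy
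\begin{equation}\label{cyl}
\pd W(X)=X'-X-W(\pd X).
\end{equation}

\subsection{Making coherent choices}

Let $Z=\bigoplus Z_X$ be a complex, where $X$ runs over a finite partially
ordered set, $Z_X\cong R$ or $0$, and $\pd$ lowers $X$. Let
$\E=\bigoplus\E_X$ be a complex whose differential does not raise $X$, and
let $\varepsilon:\E\to Z$ be a chain map restricting to surjections
$\E_X\to Z_X$.

\begin{lem}\label{lift}
If each $\E_X\to Z_X$ is a quasi-isomorphism for the induced differential on
$\E_X$, then $\varepsilon$ has a right inverse $T$, a chain map with
$T(Z_X)\subseteq\bigoplus_{X'\le X}\E_{X'}$.
\end{lem}

\begin{proof}
The kernel of $\varepsilon$ on $\bigoplus_{X'\le X}\E_{X'}$ is acyclic, by
filtration. Work upwards in $X$. If $e\in\E_X$ lifts the generator $z$ of
$Z_X$, then $T\pd z-\pd e$ is a cycle in this kernel. Write it as $\pd e'$
with $e'$ in the kernel, and put $Tz=e+e'$.
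\end{proof}

In our two applications $\E$ is spanned by symbols $X\otimes\sigma$, where
$\sigma$ is a $p$-simplex of choices on $X$. The differential is that of a
tensor product, and $\varepsilon(X\otimes\sigma)$ is $X$ for $p=0$ and $0$
otherwise. Then
\begin{equation}\label{prod}
X\otimes\sigma\longmapsto X\times\De_p\quad\text{is chain homotopic to
$\varepsilon$, as a map }\E\to K.
\end{equation}
Indeed it factors through $K\otimes C_*^\si({\rm pt})$, and the identity of
$C_*^\si({\rm pt})$ is homotopic to the projection to degree zero.

Suppose that on each cell of $\D$ certain families $d=(d_\al)$ of functions or
sections, indexed by finite subsets of $\N$, are called {\it choices}. Assume
that choices remain choices after reindexing and after restriction to
boundary components.

\begin{prop}\label{collar}
Suppose each cell has a nonempty finite set of choices, a single choice in the
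effective case, and that pullback by each arrow is a bijection of these sets.
Then there is a move to a diagram of cells $X\times\De_p$, each carrying
choices $d^0,\ldots,d^p$ on $X$ with disjoint index sets, such that the
families $(t_jd^j_\al)_{j,\al}$, extended by zero to unused indices, are
coherent.
\end{prop}

\begin{proof}
Let $\E$ be generated by all $X\otimes(d^0,\ldots,d^p)$ with disjoint index
sets, where faces of a tuple are obtained by omitting entries. Impose
$X\otimes\pi^*\sigma=\deg\pi\cdot X'\otimes\sigma$ whenever both sides are
defined. Any chain uses finitely many indices. Reindex the given finite sets
to avoid these, and average the operation
$(d^0,\ldots,d^p)\mapsto(d,d^0,\ldots,d^p)$ over $d$ in them. This respects the
relations, and shows that each $\E_X\to Z_X$ is a resolution. Apply Lemma
\ref{lift} and \eqref{prod}. The finitely many symbols and relations used by
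$T$, with their faces, form the new diagram.
\end{proof}

The hypothesis relates only cells of the same dimension. In the effective
case it holds whenever choices exist, as there are no automorphisms. In the
rational case we use:

\begin{lem}\label{average}
{\bf(a)} Functions on the charts of the cells of $\D$ can be averaged to
functions invariant under the arrows. The average at $v$ is a mean, with
positive weights, over the finitely many points joined to $v$ by arrows.
Averaging preserves continuity, smoothness and compatibility with coordinate
changes.

\noindent{\bf(b)} If the charts of a cell are manifolds, then a compactly
supported function or section has a finite orbit under its automorphisms.
\end{lem}

\begin{proof}
(a) Arrows preserve labels, so the classes of points joined by arrows have
bounded size. For $\pi:X\to X'$ let $\pi_*$ be the average over its group. Let
$L_\pi\vp$ be the sum of $\vp_X-\pi^*\vp_{X'}$ on $X$ and
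$\vp_{X'}-\pi_*\vp_X$ on $X'$. On each class, $L=-\sum_\pi L_\pi$ acts as the
generator of an irreducible Markov chain. So $0$ is a simple eigenvalue, and
its spectral projection takes a mean with positive weights. Only finitely
many matrices occur, so one polynomial in $L$ gives this projection on every
class. It preserves the stated properties because $\pi^*$ and $\pi_*$ do.

(b) Let the fibres of $G$ have at most $n$ points. Then each automorphism has
order dividing $n!$, so on a connected component of $E^i$ it is either the
identity or has a nowhere dense fixed set. Thus $n+1$ automorphisms that
differ on one component would send some point to $n+1$ points with the same
label. A compact set meets finitely many components.
\end{proof}

\subsection{Shrinking coordinate systems}\label{shrinking}

The conditions on $\eta$ in Definition \ref{system}(c) are preserved by
averaging and by convex combinations. So Proposition \ref{collar}, with
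$\eta=\sum t_j\eta^j$ on $X\times\De_p$, gives a move after which $\eta$ is
coherent. We make this move whenever we use this subsection.

Choose constants $\delta_i>0$ with $\sum\delta_i<1$, and put
\[
\Om_i=\{\eta:\eta_i\ge\delta_i,\ \eta_j\le2\delta_j\text{ for }j<i\},\qquad
\theta_i=(\eta_i-\delta_i)_+\prod_{j<i}(2\delta_j-\eta_j)_+ .
\]
Then $\sum\theta_i>0$, as one sees from the least $i$ with $\eta_i>\delta_i$. A
point of $X$ with $\eta_i>0$ and $\eta_j=0$ for all $j<i$ lies in some $X^{i'}$
with $i'\ge i$, and hence in $X^i$ by (c). So by compactness, choosing the
$\delta_i$ in decreasing order of $i$, we can arrange in every cell that each
$p\in X$ lies in $X^i$ for all $i$ in
\[
I(p)=\{i:\eta(p)\in\Om_i\}.
\]

Let $n=\max I(p)$. Every sufficiently small neighbourhood $N$ of $p$ in $V^n$
has the following properties, where $N^n=N$ and $N^j=(\phi^{nj})^{-1}(N)$. For
$j<i$ in $I(p)$, we have $N^j=(\phi^{ij})^{-1}(N^i)$, and $\phi^{ij}$ embeds $N^j$
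as a closed suborbifold of $N^i$ containing all its zeros. For $i\notin I(p)$,
$\eta(N)$ misses $\Om_i$. We call $N$ a {\it nested neighbourhood\/} if also
$N=\tilde N/\Ga_p$, with $\tilde N$ a contractible manifold and $\Ga_p$ the
stabilizer of $p$.

A {\it function\/} on $X$ will mean compactly supported smooth functions on the
$V^i$ that agree under $\phi^{ij}$ wherever $\eta$ is near $\Om_i\cap\Om_j$.
{\it Sections\/} are defined similarly. A compactly supported function on a
nested neighbourhood gives a function on $X$: restrict it to the $N^j$ and
extend by zero. A finite family of functions $\be_\al\ge0$ is a {\it cover\/} if
$\sum\be_\al>0$ on $X$ and the charts
\[
U^i=\bigl\{v\in V^i:\theta_i(v)>0,\ \textstyle\sum\be_\al(v)>0\bigr\}
\]
are tame everywhere. Tameness is automatic if the $\be_\al$ are supported in
unions of nested neighbourhoods. Covers restrict to boundaries, and the
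interpolation of covers in Proposition \ref{collar} is a cover.

\begin{lem}\label{shrink}
Given a coherent cover, the $U^i$ form a tame system $X'$ with the induced
Kuranishi structure, and there is a construction $W$ satisfying \eqref{cyl}.
\end{lem}

\begin{proof}
On $[0,1]\times X$ take $\eta'$ proportional to $(1-2t)_+\eta+t\theta$, and the
charts $\{\eta'_i>0\}\subseteq[0,1]\times V^i$. They cover $[0,1]\times X$.
Condition (c) holds because $\eta_j'>0$ implies $\eta_j>0$, and a point of
$[0,1]\times V^j$ with $\eta'_j>0$ is kept. Now remove the closed sets
$\{t\ge\frac12,\ \sum\be_\al=0\}$. They contain no zeros and correspond under
coordinate changes, so (c) survives. Use the product Kuranishi structure for
$t<\frac14$ and the induced one for $t\ge\frac14$. As $X$ is excellent, pruning
deletes points only at $t=1$, where the system is tame.
\end{proof}

Systems built from $X'$ will carry their induced Kuranishi structures.

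\section{Proof of the comparison theorem}\label{proof}

We prove Theorem \ref{main} in five steps, summarized here and carried out in
\S\ref{s1}--\S\ref{s5}. Steps 1--4 construct a move
$\Phi:Z(\D)\to C_*^\si(Y;R)$ for any diagram $\D$. In the narrow effective case
they assume that the charts of $\D$ are manifolds.

\smallskip
\noindent{\bf Step 1.} In the rational case, we cut the cells into global
quotients and replace these by their covers. Afterwards all charts are
manifolds and all arrows are isomorphisms. In the effective case we skip this
step.

\smallskip
\noindent{\bf Step 2.} We perturb the sections, so that the cells become compact
effective orbifolds. In the rational case they are manifolds.

\smallskip
\noindent{\bf Step 3.} We cut the orbifolds into small pieces, uniformly
transversely.

\smallskip
\noindent{\bf Step 4.} We cone off the pieces, leaving singular simplices.

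\smallskip
\noindent{\bf Step 5.} We deduce that $\Pi$ is surjective and injective.

\subsection{Step 1: removing stabilizers}\label{s1}

Choose finitely many nested neighbourhoods $N_\lambda$, with relatively compact
open subsets $N'_\lambda$ whose zero sets cover the cells of $\D$. Call a nested
neighbourhood $N$ of $q\in X$ {\it small\/} if its zero set lies in some
$N'_\lambda$ and the following holds. Let $\pi$ be the identity of $X$, an arrow
from $X$, or the map from $X$ to a cell of which it is a boundary component. If
$\pi$ takes some zero in $N$ into $N'_\lambda$, then
$\pi(N^j)\subseteq N^j_\lambda$ for all $j\in I(q)$. Every point has arbitrarily
small neighbourhoods of this kind.

Take as choices the covers $(\be_\al)_{\al\ge1}$ such that, on the cell and on
all its iterated boundaries, each $\be_\al$ is supported in a disjoint union of
small neighbourhoods. Averaging bump functions with small enough supports gives
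an invariant choice. Apply Proposition \ref{collar} and Lemma \ref{shrink}, and
write $\be_\al$ for the resulting coherent functions on the systems $X'$.

Put $\be_0=0$. Choose $c_0>0$ less than $\max_\al\be_\al$ on all zero sets, and
generic $c_\al\in(0,c_0)$ for the other indices in use. By Sard's theorem,
wherever several $\be_\al+c_\al$ are equal their differences are independent
along the stratum. So for large $C$ the {\it tent\/} with charts
\[
\bigl\{(u,v)\in\R\times U^i:0\le u\le C-\be_\al(v)-c_\al\text{ for all }\al\bigr\}
\]
is a tame system. It gives a homotopy \eqref{cyl} from $X'$ to the sum of its top
faces $Q_\al$. The face $Q_0$ has no zeros, and is pruned away. On any other
$Q_\al$ we have $\be_\al>0$, so $Q_\al$ is a disjoint union of systems $Q$, each
lying over a small neighbourhood $N=\tilde N/\Ga_q$. Set
\[
u(Q)=|\Ga_q|^{-1}\,[Q\times_N\tilde N].
\]
The charts of $u(Q)$ are manifolds, and $u(Q)=[Q]$ in $K$.

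We claim that $u$ is well-defined and respects boundaries and arrows,
{\it using only isomorphisms and not the quotient relation}. Since $\tilde N$ is
simply connected and $\Ga_q$ has a fixed point, any finite covering of $N$ by a
manifold is a disjoint union of copies of $\tilde N$. So we may compute $u(Q)$
from any such covering, dividing by its degree. Choose $\lambda$ with the zeros
of $Q$ over $N'_\lambda$. By smallness, the pullbacks of $\tilde N_\lambda$ compute
$u$ for $Q$, for its boundary, and for its preimage under an arrow. This gives
independence of $N$, and $\pd u=u\pd$. For an arrow with group $\Ga$, the pullback
of $\tilde N_\lambda$ is a $\Ga$-covering of $\tilde N_\lambda$, hence $|\Ga|$ copies
of it, as required.

Thus $X'\mapsto\sum_\al u(Q_\al)$ completes a move to a diagram whose charts are
manifolds and whose arrows are isomorphisms.

\subsection{Step 2: perturbing to compact orbifolds}\label{s2}

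Take as choices the families $(\be_\al,\nu_\al)$, where $(\be_\al)$ is a cover,
$\nu_\al$ is a section vanishing wherever $\be_\al$ does, and the following holds.
\begin{itemize}
\item[$(*)$] For $q\in X$ and $i\in I(q)$, the $\nu_\al(q)$ and the derivative of
$s^i$ along the stratum of $q$ span $E^i\vert_q$.
\end{itemize}
Choices exist. Near $p$, take a frame of the bundle on the lowest chart $N^j$ of a
nested neighbourhood; this is possible as stabilizers act trivially on fibres.
Extend it successively to the higher $N^i$, and multiply by a bump function. By
Definition \ref{system}(a), $(*)$ holds where the bump is positive, and finitely
many $p$ suffice. By Proposition \ref{collar} and Lemma \ref{average}(b) we may
suppose that the cells carry a coherent such family.

Put $s_a=s+\sum a_\al\nu_\al$, for $a$ in a small closed ball $A$. Each $q\in X$ has
a nested neighbourhood $N$ on which, for $A$ small, {\it all zeros of $s_a$ lie in
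the lowest chart\/} $N^j$. To see this, extend $E^j$ to a subbundle over $N$. By
Definition \ref{system}(a), the equation $s_a=0$ modulo $E^j$ cuts out an orbifold
transversely near $(q,0)$ in $N\times A$. It contains $N^j\times A$ as a closed
subset of the same dimension, with boundary in its boundary. Its interior is dense
and locally connected at $(q,0)$, so the two coincide there. We may also suppose
that the open conditions $(*)$ and Definition \ref{system}(a) hold for $s_a$ at its
zeros in $N$.

Cover $X$ by relatively compact open subsets $N'$ of finitely many such $N$. For
$A$ small, every zero of $s_a$ in $U^i$ lies in some $N'$. Otherwise there would be
a sequence of exceptions with $a\to0$. They lie in the compact supports of the
$\nu_\al$, so they accumulate at some $q\in X$ with $i\in I(q)$, which does lie in
an $N'$.

Glue the zero sets of $s_a$ in the $U^i\times A$. By the last two paragraphs, the
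zero set in $U^i\times A$ is exactly the open set $\{\theta_i>0\}$ in the glued space.
This space is compact, being covered by the zero sets in the closures of the $N'$.
It is Hausdorff, since two points are either separated by $\eta$ or lie in a common
chart. By $(*)$ and Sard's theorem we can fix $a$ such that $s_a$ is transverse on
every stratum of every cell. Its zero set $\tilde X$ is a compact oriented orbifold.
It is effective, since stabilizers act trivially on its normal bundles $E^i$.

It remains to join $X'$ to $\tilde X$. Let $\chi:[0,1]\to[0,1]$ be smooth, with
$\chi(0)=0$ and $\chi=1$ on $[\frac12,1]$. Let $W$ be the glued zero set of
$s_{\chi(t)a}$. For $i>0$ use the chart $[0,1)\times U^i$. For $i=0$ use the open
set $\{\theta_0>0\text{ or }t>\frac12\}$ of $W$. This is an orbifold, and it maps
to the other charts as part of their zero sets. Put $\tau=(2t-1)_+$ and
\[
\eta'=(1-\tau)\,\theta\big/{\textstyle\sum_i\theta_i}+\tau\,(1,0,\ldots,0).
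\]
The zero set of the $i$th chart is exactly $\{\eta_i'>0\}\subseteq W$. This gives
tameness and Definition \ref{system}(b),(c) wherever the chart of rank $0$ is
involved, and elsewhere they are inherited from $X'$. For $t>0$ label a point $e$
of the $i$th bundle by $\langle i,G(e),t\rangle$, where for $i=0$ we evaluate $G$ in
the lowest $U^j$ containing the point. Then $W$ satisfies \eqref{cyl}, with ends
$X'$ and $\tilde X$. Together with Lemma \ref{shrink}, this gives a move to a
diagram of compact effective orbifolds.

\subsection{Step 3: cutting into small pieces}\label{s3}

Let $m$ be the least common multiple of the orders of the stabilizers. A
{\it multifunction\/} is given on local uniformizers by $m$ smooth functions, whose
germs are well-defined up to order. A compactly supported function $\vp$ on a
uniformizer $U\to U/\Ga$ gives one, by repeating the $\vp\circ\gamma$, $\gamma\in\Ga$,
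and extending by zero. Take as choices the finite families of multifunctions that
include the constant $1$ and whose branches give an immersion of each small
uniformizer. Apply Proposition \ref{collar} and Lemma \ref{average}(b). We obtain
coherent local immersions $h$ of the cells into some $\R^N$, well-defined up to a
finite group $\Theta$ of permutations of the coordinates. For manifolds, $\Theta=\{1\}$.

Fix a finite atlas of uniformizers $U\subset\R^n$. Each lies in a ball centred at a
fixed point of its linear group $\Ga$, and all its walls pass through the centre.
We may suppose that Lemma \ref{hoffman} and the remarks after it hold throughout,
that $h$ extends to a bi-Lipschitz embedding of the ball, and that smaller concentric
balls still cover. Let $\Sigma$ run over the finitely many submanifolds $h(S_I)$, for
$I$ clean at the centre. We consider only points in fixed compact subsets of them,
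lying over intermediate balls.

Given {\it sites\/} $p\in\R^N$ with weights $\omega_p$, put $g_p(z)=|z-p|^2-\omega_p$.
The differences $g_p-g_q$ are affine. For a finite set $J$ of sites, let $P_J$ be the
convex polyhedron on which $g_p=\min_qg_q$ for all $p\in J$.

\begin{lem}\label{sites}
Fix $\varrho>4$. For each $\ep>0$ there is a $\Theta$-invariant set of sites, with
invariant weights in $[0,1]$, with the following properties.
\begin{itemize}
\item[\rm(i)] The number of sites in a unit ball is bounded independently of $\ep$.
Each $P_{\{p\}}$ lies within distance $1$ of $p$, and is disjoint from $P_{\{gp\}}$ if
$g\in\Theta$ and $gp\ne p$.
\end{itemize}
Let $\ep\to0$ and $z_\ep\to z$ in $\Sigma$. Translate $z_\ep/\ep$ to the origin, and
pass to a subsequence along which the sites and weights converge. Let $J$ be a set of
limit sites within distance $\varrho$ of the origin, fix $p_0\in J$, and restrict the
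functions $g_p-g_{p_0}$, $p\in J\setminus\{p_0\}$, to $T_z\Sigma$. Then:
\begin{itemize}
\item[\rm(ii)] If $P_J$ meets $T_z\Sigma$, their differentials are independent.
\item[\rm(iii)] If $\Theta=\{1\}$, they are linearly independent or span all affine
functions.
\end{itemize}
\end{lem}

\begin{proof}
Define $r_{|\Theta|}=1$ and $r_j=r_{j+1}/(12|\Theta|^2)$. For a point $p$ whose
stabilizer has order $j$, write $r_p=r_j$, and call $p$ {\it good\/} if $|gp-p|>3r_p$
whenever $gp\ne p$. If $p$ is not good, replace it by the barycentre of its orbit under
the group generated by the $g$ with $|gp-p|\le3r_p$. This moves it by at most
$3|\Theta|r_p$ and enlarges its stabilizer. So every point is within $r_p/4$ of a good
point $p$. For each $j$, take as sites a maximal invariant $r_j/4$-separated set of good
points with stabilizers of order $j$. Then every point is within $r_p/2$ of a site $p$.

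Choose $\omega_p\in[r_p^2/2,r_p^2]$ uniformly at random, independently for each orbit. If
$\Theta=\{1\}$, also move each site at random by at most $\frac1{10}$. In all cases
$\min g_p<0$. So $P_{\{p\}}$ lies within $r_p$ of $p$, which gives (i). The same estimate
shows that the sites in (ii) come from distinct orbits.

For each $\Sigma$ and each site $p_0$ within $2\varrho$ of $\Sigma/\ep$, fix an affine
tangent space $\Lambda$ to $\Sigma/\ep$ at a point within $2\varrho$ of $p_0$. Consider sets
$J\ni p_0$ of sites from distinct orbits, within $3\varrho$ of $p_0$. Call the outcome for
$(\Lambda,J)$ {\it degenerate\/} if the functions $(g_p-g_{p_0})\vert_\Lambda$ have dependent
differentials and a common zero within distance $2$ of $p_0$, or if $\Theta=\{1\}$ and they
violate (iii). Up to translation, the data $(\Lambda,J)$ and the outcomes range over compact
sets independent of $\ep$. The degenerate pairs form a closed set, whose fibre over each
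$(\Lambda,J)$ is null. By compactness, the probability of lying within $\delta$ of this set
tends to $0$ with $\delta$, uniformly in $(\Lambda,J)$.

There are finitely many such events, and each is independent of the collection of all but
at most $d$ others, with $d$ independent of $\ep$. The Lov\'asz Local Lemma \cite{EL} says
that, in this situation, if each event has probability at most $1/(4d)$ then some outcome
avoids them all. So we can avoid them for one $\delta>0$ and all $\ep$. In the limit
$\Lambda$ tends to $T_z\Sigma$ and the outcome is nondegenerate, which gives (ii) and (iii).
\end{proof}

We shall fix $\varrho$ in Step 4, and then take $\ep$ small. Put $H=h/\ep$. By (ii), at each
$y\in U$ the differences of the minimal $g_p\circ H$ are independent along the stratum of $y$.

Let $\tilde Q=U\cap H^{-1}(P_J)$ meet the smaller ball. It is compact, of diameter $O(\ep)$.
Let $\Ga_Q$ be the set of $\gamma\in\Ga$ for which $\gamma\tilde Q$ meets $\tilde Q$. Writing
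$H\gamma=gH$, we see from (i) that $g$ fixes each site in $J$. So $\Ga_Q$ is a group preserving
$\tilde Q$. It acts effectively on $\tilde Q$, as it acts trivially in the normal directions.
We call $Q=\tilde Q/\Ga_Q$ a {\it piece\/} of the cell $X$. It injects into $X$, and is oriented
by ordering $J$. By compactness, for small $\ep$ all of this, on an $O(\ep)$-neighbourhood of
$\tilde Q$, is independent of the uniformizer. The boundary of $Q$ consists of pieces of $X$
with one more site, and pieces of $\pd X$.

Identify pieces that correspond under arrows. No piece acquires an automorphism in this way.
In the effective case the cells have none. In the rational case, an automorphism of $X$
preserving $h$ and a piece fixes that piece, as $h$ is locally injective, and its fixed set is
open and closed. So the pieces are a basis of a complex $Z'$. The tent
\[
\bigl\{(u,y)\in\R\times X:0\le u\le2+\textstyle\min_pg_p(H(y))\bigr\}
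\]
gives a homotopy \eqref{cyl} from $X$ to the sum of its top-dimensional pieces, and labels all
the pieces. The labels are valid in the effective case because pieces inject into their cells.

\subsection{Step 4: coning off the pieces}\label{s4}

Fix $p_0\in J$. The {\it constraints\/} defining $\tilde Q$ are the equations
$(g_p-g_{p_0})\circ H=0$ for $p\in J\setminus\{p_0\}$, the {\it site inequalities\/}
$(g_q-g_{p_0})\circ H\ge0$ for the other sites $q$ within distance $4$ of $p_0$, and the
{\it wall inequalities\/} $b_a/\ep\ge0$. Call an inequality {\it active\/} if it is an equality
somewhere on $\tilde Q$. We first choose where the cone points may lie.

\begin{lem}\label{base}
There are smoothly contractible sets $B(Q)\subset U$, within $O(\ep)$ of $\tilde Q$, which are
fixed pointwise by $\Ga_Q$ and on which all active walls vanish. They satisfy
$B(Q)\subseteq B(Q')$ when $Q'$ is a face of $Q$. The constant in $O(\ep)$ depends only on the
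atlas and $h$.
\end{lem}

\begin{proof}
Let $F$ be the face of the tangent cone at the centre cut out by the active walls. These walls
are $O(\ep)$ on $\tilde Q$. So by Lemma \ref{hoffman}, $U\cap S_{I_F}$ has a point within $O(\ep)$
of $\tilde Q$. Identify $U\cap S_{I_F}$ equivariantly with its orthogonal projection to the span
of $F$. It becomes an open set or the region above a Lipschitz graph, and we may take the
vertical direction $\xi$ to be fixed by $\Ga_Q$. Average our point over $\Ga_Q$ and add
$O(\ep)\xi$. This gives a point $x_Q$, within $O(\ep)$ of $\tilde Q$, in the fixed set $M_Q$ of
$\Ga_Q$ on $U\cap S_{I_F}$.

The set $M_Q$ is again an open set or a region above a Lipschitz graph, in the fixed subspace.
Intersect it with a tall vertical cylinder of radius $\rho$ about $x_Q$. The result lies between
the balls of radii $\rho$ and $c\rho$ in $M_Q$, for a constant $c$. It contracts smoothly, first
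vertically and then horizontally. Take this as $B(Q)$, with $\rho=C^{n+1-\dim Q}\ep$, where $n$
bounds the dimensions of the cells. As $M_Q\subseteq M_{Q'}$ near $\tilde Q$, the inclusions hold
for large $C$.
\end{proof}

Fix $\varrho$ so large that all sites in the constraints of $Q$ lie within $\varrho$ of every point
of $H(B(Q))$. For a constraint function $\vp$, a point $x\in B(Q)$ and $r\in(0,1]$, put
\[
\vp_r(w)=r^{-1}\bigl(\vp(x+\ep rw)-(1-r)\vp(x)\bigr),\qquad
\vp_0(w)=\vp(x)+\ep\,d\vp\vert_x(w).
\]
Let $L_r$ be the set of $w$ satisfying the equations, the site inequalities and the active wall
inequalities, with each $\vp$ replaced by $\vp_r$.

\begin{lem}\label{linear}
If $\ep$ is small then for all $Q$, $x\in B(Q)$ and $r\in[0,1]$, the set $L_r$ is nonempty and
$\vp_r>0$ on $L_r$ for every inactive inequality. At each point of $L_r$ the vanishing walls form
a face set, and the other vanishing constraints have independent differentials on the zero set of
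these walls.
\end{lem}

\begin{proof}
Take a sequence of counterexamples with $\ep\to0$. The sets $L_r$ are uniformly bounded, as $h$ is
bi-Lipschitz. Pass to a subsequence on which the uniformizer and the lists of active and inactive
constraints are constant, and each $\vp_r$ converges locally in $C^1$ to an affine function, or to
$+\infty$. The convergence is uniform in $r$, and the limit is independent of $r$. Let $L$ be the
polyhedron defined by all the limit constraints. It is nonempty, as $\tilde Q$ is.

Let $w\in L$, and let $I$ be the set of walls vanishing at $w$. Moving slightly in an inward
direction, we write $w=\lim w_\ep$ with $x+\ep w_\ep\in U$. By Lemma \ref{hoffman} we can take
$x+\ep w_\ep\in S_{I_F}$, where $F$ is the face cut out by $I$. Hence $I=I_F$. By Lemma
\ref{sites}(ii) and the implicit function theorem, we can adjust $w_\ep$ by $o(1)$, staying in
$(S_I-x)/\ep$, so that all constraints vanishing at $w$ vanish at $w_\ep$. The others are positive
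there, so $x+\ep w_\ep\in\tilde Q$.

Thus every inequality that vanishes somewhere on $L$ is active. The inactive ones are positive on
$L$, and so are redundant by convexity. Therefore all limits of points of $L_r$ lie in $L$, and the
inactive $\vp_r$ are eventually positive on $L_r$. It follows that points $w'\in L_r$ satisfy
$x+\ep rw'\in U$ if $r>0$, and $w'\in C_x$ if $r=0$. So their vanishing walls form face sets.

Finally $x\in S_I$, as the walls in $I$ are active. So $(S_I-x)/\ep r$, read as $T_xS_I$ when $r=0$,
has the same limit for all $r$. The transversality used above now gives a point of $L_r$ near $w$,
and independence at all such points. This is a contradiction.
\end{proof}

For a smooth simplex $x:\De_p\to B(Q)$, define the {\it cone\/}
\begin{equation}\label{cone}
W(Q\otimes x)=\bigl\{(r,y,t)\in[0,1]\times U\times\De_p:
H(y)\in(1-r)H(x(t))+rP_J\bigr\}\big/\Ga_Q.
\end{equation}
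Map it to $Y$ by $f(y)$, and orient it like $[0,1]\times Q\times\De_p$. Let
$\E=\bigoplus_QQ\otimes C_*^\si(B(Q);R)$, with the tensor product differential, using the inclusions
$B(Q)\subseteq B(Q')$. Define $\kappa:\E\to C_*^\si(Y;R)$ by $\kappa(Q\otimes x)=\pm f\circ x$ if $Q$ is a
point with orientation $\pm$, and $\kappa(Q\otimes x)=0$ if $\dim Q>0$. This is a chain map, as the
signs of the ends of a one-dimensional piece add to zero.

\begin{prop}\label{cones}
$W(Q\otimes x)$ is a compact effective orbifold with wide g-corners. They are narrow if those of $X$
are narrow and $\Theta=\{1\}$. The cones can be labelled so that
\begin{equation}\label{conebd}
\pd W(Q\otimes x)=Q\times\De_p-\Pi\kappa(Q\otimes x)-W(\pd(Q\otimes x)).
\end{equation}
\end{prop}

\begin{proof}
Work in the uniformizer. For $r>0$ the slice at $(r,t)$ is $x(t)+\ep rL_r$. By Lemma \ref{linear},
this part of $W$ is cut out transversely in $(0,1]\times U\times\De_p$, and only active inequalities
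vanish on it. If $\dim Q=0$ then $\Ga_Q=\{1\}$ and $L_r$ is one point, depending smoothly on $(r,t)$.
So $W\cong[0,1]\times\De_p$, and its face $r=0$ is the simplex $x$.

Suppose $\dim Q>0$, and consider the apex $r=0$. Extend $x$ locally beyond $\De_p$, within the zero set
of the active walls, and let $A=\{r=0,\ y=x(t)\}$. For each constraint, the function
\[
\hat\vp(r,y,t)=\vp(y)-(1-r)\vp(x(t))
\]
vanishes on $A$, and its derivative normal to $A$ is the homogenization of $\vp_0$. By Lemma
\ref{linear}, $L_0$ is a compact polytope of dimension $\dim Q$, defined by the equations and the
active inequalities. So the derivatives of these constraints define the cone over $L_0$. Away from its
vertex, $r$ and the derivatives of the inactive $\hat\vp$ are positive on this cone. By Taylor's
theorem, near $A$ the equations and active inequalities $\hat\vp\ge0$ therefore imply $r\ge0$ and all
the inactive inequalities, and so imply $y\in U$ when $t\in\De_p$. Thus they define $W$ there, together
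with the condition $t\in\De_p$.

The equations are independent, and cut out a manifold. In it, a set of active inequalities defining a
nonempty face of $L_0$ is clean by Lemma \ref{linear}. The set of all of them is clean, with zero set
$A$. These are all the face sets. In the narrow case with $\Theta=\{1\}$, take any set $I$ of active walls
and any set of active site inequalities. By Lemma \ref{sites}(iii), on $\{y\in S_I\}$ the differentials of
the latter, with the equations, are independent or span the conormal space of $A$. Either way the set is
clean. All these zero sets contain $A$, so they are transverse to the faces of $\De_p$. This proves the
claims about corners. The action of $\Ga_Q$ is effective, as it is on $\tilde Q$.

The facets of $W$ are $r=1$, those over $\pd\De_p$, the cones on the facets of $Q$, and $r=0$ if
$\dim Q=0$. This gives \eqref{conebd} for orbifolds. Label the cones by induction on dimension. The facets
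are already labelled, with the standard labels on the simplex $x$. The two labellings of a codimension two
face agree, since both are those of one lower cone, product or simplex. The facets through any point are
connected through such faces, so their labels descend to $W\setminus W^\circ$. Label the interior by any
injection into $\R$.
\end{proof}

As the $B(Q)$ are smoothly contractible, Lemma \ref{lift} gives $T:Z'\to\E$. By \eqref{prod} and
\eqref{conebd}, $\Pi\kappa T$ is chain homotopic to the map $Z'\to K$. The simplices obtained from a cell
$X$ all factor through $X$, and a point is sent to itself. So Steps 3 and 4 together are a move. Composing
with Steps 1 and 2 gives $\Phi:Z(\D)\to C_*^\si(Y;R)$.

\subsection{Step 5: $\Pi$ is an isomorphism}\label{s5}

A cycle $z\in K$ comes from a cycle in some $Z(\D)$, and is then homologous to $\Pi\Phi z$. This proves the
surjectivity statements.

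Now let $c$ be a singular $k$-cycle such that $\Pi c$ is a boundary. As $Y$ is paracompact and locally
contractible, it has open covers $\mathcal U_0,\ldots,\mathcal U_{k+1}$ by contractible sets, such that the
$\mathcal U_j$-star of each member of $\mathcal U_j$ lies in a member of $\mathcal U_{j+1}$. Subdividing $c$,
suppose each of its simplices lies in a member of $\mathcal U_0$. Write $\Pi c=\pd z$. Choose $\D$ so that
this equation, and the boundary formulae for all faces of the simplices of $c$, hold in $Z(\D)$. Then
$\Phi\Pi c=\pd\Phi z$.

On the complex generated by these faces, $\Phi\Pi$ preserves the augmentation and does not increase
supports. So by induction on $j$ we can choose, for each $j$-dimensional face $\sigma$, a chain $D\sigma$ in a
member of $\mathcal U_{j+1}$ containing $\sigma$, with
\[
\pd D\sigma=\Phi\Pi\sigma-\sigma-D\pd\sigma.
\]
Hence $c=\pd(\Phi z-Dc)$, and $\Pi$ is injective. In the narrow effective case injectivity follows from the
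wide case, since narrow cells are wide cells. This proves Theorem \ref{main}.\qed

\begin{rem}\label{narrow}
Wide corners are needed only along the apex of \eqref{cone} in the presence of stabilizers. There the
inequalities come in orbits, and symmetry can force dependencies among those that do not define a face. We
do not know whether $\Pi$ is surjective in the narrow effective theory. As far as we can see, the argument
of \cite{Joy1} does not settle this either. Its cuts must be transverse to every stratum
\cite[Def.~A.1(a)]{Joy1}, which is impossible at a vertex whose stabilizer they are to remove. The class of
corners does matter for orbifold chains. Yu \cite{Yu1} shows that, with ordinary corners and no further
relations, certain weighted projective planes are cycles in a point that do not bound.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BDG} J.-D. Boissonnat, R. Dyer and A. Ghosh, {\it A probabilistic approach to reducing algebraic
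complexity of Delaunay triangulations}, in {\it Algorithms -- ESA 2015}, Springer, 2015.
\bibitem{EL} P. Erd\H os and L. Lov\'asz, {\it Problems and results on $3$-chromatic hypergraphs and some
related questions}, in {\it Infinite and finite sets}, North-Holland, 1975, 609--627.
\bibitem{FL} M. Fr\c aczyk and B. Lowe, {\it Minimal submanifolds and waists of locally symmetric spaces},
arXiv:2412.01510.
\bibitem{FMS} G. Friedman, A.M. Medina-Mardones and D. Sinha, {\it Foundations of geometric cohomology: from
co-orientations to product structures}, arXiv:2212.07482.
\bibitem{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Shrinking good coordinate systems associated to
Kuranishi structures}, arXiv:1405.1755.
\bibitem{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Kuranishi structure, pseudo-holomorphic curve,
and virtual fundamental chain: Part 2}, arXiv:1704.01848.
\bibitem{FO} K. Fukaya and K. Ono, {\it Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999),
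933--1048.
\bibitem{Hof} A.J. Hoffman, {\it On approximate solutions of systems of linear inequalities}, J. Res. Nat.
Bur. Standards 49 (1952), 263--265.
\bibitem{Joy1} D. Joyce, {\it Kuranishi homology and Kuranishi cohomology}, arXiv:0707.3572.
\bibitem{Joy2} D. Joyce, {\it Some new homology and cohomology theories of manifolds and orbifolds},
arXiv:1509.05672.
\bibitem{Lip} M. Lipyanskiy, {\it Geometric homology}, arXiv:1409.1121.
\bibitem{Seg} G. Segal, {\it Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968),
105--112.
\bibitem{Whi} H. Whitney, {\it Geometric integration theory}, Princeton University Press, 1957.
\bibitem{Yu1} H. Yu, {\it Geometric chains of orbifolds with corners and singular homology},
arXiv:2610.28446.
\bibitem{Yu2} H. Yu, {\it Gluing geometric chains of manifolds and orbifolds with corners},
arXiv:2611.15551.
\end{thebibliography}
\end{document}
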